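\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}

\begin{document}

\title[On compact conformally flat hypersurfaces in $\mathbb{R}^4$]
{On the classification of compact conformally flat hypersurfaces in $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a compact conformally flat hypersurface immersed in $\mathbb{R}^4$ has at most two distinct principal curvatures at every point, although this fails locally. As a consequence, every such hypersurface is conformally equivalent to a classical Schottky manifold. The corresponding results were known for hypersurfaces of dimension at least four.
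\end{abstract}

\maketitle

\section{Introduction}

The study of \textit{conformally flat hypersurfaces} began with E. Cartan (\cite{C17}) and has been pursued ever since, from both the local and the global point of view (see, for instance, \cite{BHS18,CT18,CDM85,H94,HS07,K72,L88,NM74,P88}). The theory takes very different forms in dimension three and in higher dimensions.

A Riemannian manifold $M^m$ is called \textit{conformally flat} if every point has a neighborhood conformal to an open subset of $\mathbb{R}^m$. A hypersurface $\varphi:M^m\to N^{m+1}(c)$ in the simply connected space form of curvature $c$ is conformally flat if its induced metric has this property. It is called \textit{quasi-umbilical} if, at every point, at least $m-1$ of its principal curvatures are equal. Both notions are invariant under conformal changes of the ambient metric.

For $m\geq 4$, a theorem of Cartan and J.A. Schouten (\cite{C17,S21}) says that the two notions coincide. The global theory rests on this pointwise fact. Following the work of R.S. Kulkarni (\cite{K72}), M. do Carmo, M. Dajczer and F. Mercuri (\cite{CDM85}) described the compact conformally flat hypersurfaces in $\mathbb{R}^{m+1}$, $m\geq 4$, and showed that they are spheres with handles. U. Pinkall (\cite{P88}) proved that they are conformally equivalent to classical Schottky manifolds.

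For $m=3$, the theorem of Cartan and Schouten is false. Conformally flat hypersurfaces in $\mathbb{R}^4$ with three distinct principal curvatures are called \textit{generic}. Examples were given in \cite{L73,L88}, and U. Hertrich-Jeromin (\cite{H94}) related these hypersurfaces to Guichard nets. Locally there are very many of them, as they depend on arbitrary functions (see \cite{BHS18,CT18,HS07}). Much less is known in the large. Obstructions to conformal immersions of compact space forms were found in \cite{CS74,M77,M81}, and integral formulas for compact hypersurfaces that are generic at every point were obtained in \cite{JL17}. To our knowledge, the problem of extending the classification in \cite{CDM85,P88} to $m=3$ has remained open. Its main difficulty is that generic regions could be attached to quasi-umbilical ones, along sets about which nothing is known a priori.

We solve this problem with a strategy taken from the work of S. Nistor and C. Oniciuc on biconservative surfaces in $\mathbb{R}^3$ (\cite{NO19}). They consider the open set $W$ where the gradient of the mean curvature is not zero. On $W$ an additional second order equation holds, and they examine it at the boundary of $W$ in order to rule out gluing to a region of constant mean curvature. They also show that, in a complete regular surface, each connected component of $W$ is unbounded, so $W$ is empty in the compact case.

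Here $W$ will be the set of points with three distinct principal curvatures. Unlike in \cite{NO19}, there is no explicit model for its components, so the comparison at the boundary has to be made in integral form. The new ingredient is a vector field on $W$ whose divergence is negative, but which has no inward flux through the boundary of $W$.

Section 2 collects the known facts that we need. In Section 3 we show that no connected component of $W$ is relatively compact (Theorem \ref{th:component}). It follows that the theorem of Cartan and Schouten does hold in dimension three for compact hypersurfaces (Theorem \ref{th:compact}). It also holds for complete ones under a growth condition (Theorem \ref{th:complete}). Finally, we prove that every compact conformally flat hypersurface in $\mathbb{R}^4$ is conformally a classical Schottky manifold (Theorem \ref{th:main}).

\vspace{0.2cm}

\noindent {\bf Convention.} Hypersurfaces are $C^\infty$ immersions of connected manifolds without boundary. They need not be embedded, orientable or real analytic.

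\section{Preliminaries}

Let $\varphi:M^3\to N^4(c)$ be a hypersurface, $\eta$ a local unit normal vector field, $A$ the shape operator and $k_1\leq k_2\leq k_3$ the principal curvatures, which are locally Lipschitz functions. We put
$$
\delta=k_3-k_1,\qquad \rho=\sqrt{(k_3-k_2)(k_2-k_1)},\qquad W=\left\{p\in M\ |\ \rho(p)>0\right\}.
$$
The functions $\delta$, $\rho$ and $|\nabla A|$ do not depend on the choice of $\eta$ and are continuous on $M$. The hypersurface is quasi-umbilical if and only if the open set $W$ is empty.

From now on, $(i,j,l)$ denotes a permutation of $(1,2,3)$. If $\{e_1,e_2,e_3\}$ is an orthonormal basis with $Ae_i=k_ie_i$, then the sectional curvature of the plane spanned by $e_i$ and $e_j$ is $K_{ij}=c+k_ik_j$. The \textit{Schouten tensor} $P=\ricci-(\scal/4)I$ satisfies $Pe_i=p_ie_i$, where
\begin{equation}\label{eq:schouten}
2p_i=c+k_ik_j+k_ik_l-k_jk_l,\qquad p_i-p_j=k_l(k_i-k_j).
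\end{equation}
By the Weyl--Schouten theorem, $M^3$ is conformally flat if and only if $P$ is a Codazzi tensor.

The \textit{local} structure of $W$ is described by the following classical result. We include its short proof, since we need the precise normalization of the coordinates.

\begin{theorem}[\cite{C17,H94}]\label{th:guichard}
Let $\varphi:M^3\to N^4(c)$ be a conformally flat hypersurface. Around any point of $W$ there are coordinates $(u_1,u_2,u_3)$ whose coordinate vector fields are
$$
\partial_i=v_ie_i,\qquad v_i=\left|(k_i-k_j)(k_i-k_l)\right|^{-1/2}.
$$
Moreover, the functions $h_{ij}=(\partial_iv_j)/v_i$ satisfy
\begin{equation}\label{eq:codazzi}
h_{ij}=\frac{v_j\,e_i(k_j)}{k_i-k_j}
\end{equation}
and
\begin{equation}\label{eq:gauss}
\partial_ih_{ij}+\partial_jh_{ji}+h_{li}h_{lj}=-K_{ij}v_iv_j.
\end{equation}
\end{theorem}

\begin{proof}
On $W$, the functions $k_i$ and the local frame field $\{e_i\}$ are smooth. By the Codazzi equation,
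$$
B=\langle(\nabla_{e_i}A)e_j,e_l\rangle=(k_j-k_l)\langle\nabla_{e_i}e_j,e_l\rangle
$$
does not depend on the permutation. From \eqref{eq:schouten} we get $\langle(\nabla_{e_i}P)e_j,e_l\rangle=k_iB$. As $P$ is Codazzi too, $k_iB=k_jB$, so $B=0$. Hence $\nabla_{e_j}e_i=\Gamma_{ij}e_j$ for some functions $\Gamma_{ij}$. The remaining Codazzi equations read
$$
e_i(k_j)=(k_i-k_j)\Gamma_{ij},\qquad e_i(p_j)=(p_i-p_j)\Gamma_{ij}=k_l\,e_i(k_j).
$$
Thus the function $q_j=(k_j-k_i)(k_j-k_l)=k_j^2-2p_j+c$ satisfies
$$
e_i(q_j)=2(k_j-k_l)e_i(k_j)=-2q_j\Gamma_{ij}.
$$
This means that $e_i(v_j)=v_j\Gamma_{ij}$, which gives \eqref{eq:codazzi}. Since $[e_i,e_j]=\Gamma_{ji}e_i-\Gamma_{ij}e_j$, it also gives $[v_ie_i,v_je_j]=0$, so the coordinates exist. Equation \eqref{eq:gauss} is the usual formula for the curvature of the diagonal metric $\sum v_i^2du_i^2$.
\end{proof}

We turn to the quasi-umbilical case, in which $k=k_2$ is a principal curvature of multiplicity at least two. We denote by $Z$ the set of umbilical points and put $U=M\setminus Z$. The next statement is a special case of H. Reckziegel's theorem on curvature surfaces.

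\begin{theorem}[\cite{R79}]\label{th:leaves}
Let $\varphi:M^3\to N^4(c)$ be a quasi-umbilical hypersurface. On $U$, the function $k$ is smooth and $\ker(A-kI)$ is an integrable distribution of rank two. Its leaves are totally umbilical in $M$ and in $N^4(c)$, and $k$ is constant along them. If $M$ is complete, then the leaves are complete.
\end{theorem}

In particular, if $M$ is compact and the ambient space is $\mathbb{S}^4$, then $\varphi$ restricts on each leaf to a covering of a round $2$-sphere, hence to a diffeomorphism. The leaves are then embedded two-sided spheres in $M$.

One implication in the theorem of Cartan and Schouten remains true locally in dimension three.

\begin{proposition}[see \cite{C17,NM74}]\label{prop:converse}
Every quasi-umbilical hypersurface in $N^4(c)$ is conformally flat.
\end{proposition}

\begin{proof}
By \eqref{eq:schouten}, $P=kA+\frac12(c-k^2)I$. On $U$ we obtain
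$$
(\nabla_XP)Y-(\nabla_YP)X=X(k)(A-kI)Y-Y(k)(A-kI)X=0,
$$
because $dk$ and $A-kI$ vanish on the same distribution of rank two. In the interior of $Z$, $k$ is locally constant and $P$ is parallel. Thus $P$ is Codazzi on a dense set, and then everywhere.
\end{proof}

The \textit{global} intrinsic tool that we use is the developing map.

\begin{theorem}[\cite{K49}]\label{th:kuiper}
A simply connected conformally flat manifold of dimension $m\geq3$ admits a conformal immersion in $\mathbb{S}^m$, which is unique up to a M\"obius transformation.
\end{theorem}

Let $B_1,B'_1,\ldots,B_r,B'_r$ be open round balls in $\mathbb{S}^m$ with mutually disjoint closures, and let $T_n$ be a M\"obius transformation which maps $\mathbb{S}^m\setminus\overline{B}_n$ onto $B'_n$, for $n=1,\ldots,r$. If we remove the $2r$ balls and identify $\partial B_n$ with $\partial B'_n$ through $T_n$, we obtain a compact conformally flat manifold, called a \textit{classical Schottky manifold}. It is $\mathbb{S}^m$ when $r=0$, and otherwise it is diffeomorphic to a connected sum of $r$ bundles over $\mathbb{S}^1$ with fiber $\mathbb{S}^{m-1}$.

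The result that we want to extend is the following one. It is not used in our proofs.

\begin{theorem}[\cite{CDM85,P88}]\label{th:pinkall}
A compact conformally flat hypersurface in $\mathbb{R}^{m+1}$, $m\geq4$, is conformally equivalent to a classical Schottky manifold.
\end{theorem}

\section{Classification of compact conformally flat hypersurfaces in $\mathbb{R}^4$}

Generic hypersurfaces and quasi-umbilical ones both come in families depending on arbitrary functions. One might therefore expect that pieces of the two kinds can be combined.

\vspace{0.2cm}
\noindent\textbf{Question 1.} \textit{Can a conformally flat hypersurface in $\mathbb{R}^4$ contain a relatively compact generic region with only non-generic points on its boundary?}
\vspace{0.2cm}

For compact hypersurfaces, the extrinsic and the intrinsic sides of the classification problem are the following.

\vspace{0.2cm}
\noindent\textbf{Question 2.} \textit{Is every compact conformally flat hypersurface in $\mathbb{R}^4$ quasi-umbilical?}

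\vspace{0.2cm}
\noindent\textbf{Question 3.} \textit{Does Theorem \ref{th:pinkall} hold for $m=3$?}
\vspace{0.2cm}

Theorem \ref{th:component} gives a negative answer to Question 1. Theorems \ref{th:compact} and \ref{th:main} give positive answers to the other two.

\vspace{0.2cm}

Let $\varphi:M^3\to N^4(c)$ be conformally flat. On $W$ we define $\theta\in(0,\pi/2)$ by
$$
k_2-k_1=\delta\sin^2\theta,\qquad k_3-k_2=\delta\cos^2\theta,
$$
and we write $S=\sin\theta$, $C=\cos\theta$ and $t=\theta-\pi/4$. Then $\rho=\delta SC$ and
\begin{equation}\label{eq:v}
v_1=\frac{C}{\rho}=\frac{1}{\delta S},\qquad v_2=\frac1\rho,\qquad v_3=\frac{S}{\rho}=\frac{1}{\delta C}.
\end{equation}
We will use three functions of $\theta$, namely
$$
a=S-tC,\qquad b=C+tS,\qquad D=SC+t\left(S^2-C^2\right)=\frac12\cos 2t+t\sin 2t.
$$
They satisfy
\begin{equation}\label{eq:ab}
a'=tS,\qquad b'=tC,\qquad aS+bC=1,\qquad aC+tS^2=bS-tC^2=D,
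\end{equation}
and $D'=2t\cos2t$. So all three decrease for $t<0$ and increase for $t>0$. From their values at $t=0$ and $t=\pm\pi/4$, and from $t\sin2t\geq0$, we get
\begin{equation}\label{eq:bounds}
\frac{1}{\sqrt2}\leq a\leq1,\qquad \frac{1}{\sqrt2}\leq b\leq1,\qquad D\geq\frac12,\qquad D\geq SC.
\end{equation}

In the coordinates of Theorem \ref{th:guichard}, consider the vector field
$$
Y=\frac{1}{v_1v_2v_3}\left(X_1\partial_1+X_2\partial_2+X_3\partial_3\right),
$$
where
$$
X_1=\rho\left(ah_{12}-h_{13}\right),\qquad X_2=\rho\left(ah_{21}+bh_{23}\right),\qquad X_3=\rho\left(bh_{32}-h_{31}\right).
$$
Replacing $e_i$ by $-e_i$ changes the sign of both $X_i$ and $\partial_i$. Replacing $\eta$ by $-\eta$ interchanges the indices $1$ and $3$ and sends $\theta$ to $\pi/2-\theta$, so it interchanges $a$ and $b$. Therefore $Y$ is a smooth vector field defined on the whole of $W$. For the same reasons, $SC$ and
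$$
E=h_{12}^2+h_{21}^2+h_{23}^2+h_{32}^2
$$
are well defined functions on $W$.

The next proposition contains the whole computation.

\begin{proposition}\label{prop:Y}
Let $\varphi:M^3\to N^4(c)$, $c\geq0$, be a conformally flat hypersurface. At every point of $W$ we have:
\begin{itemize}
\item[(i)] $\displaystyle -\Div Y\geq\frac{\rho^4}{3}+\frac{\rho^4E}{2SC}$;

\vspace{0.1cm}
\item[(ii)] $\displaystyle Y(\rho)\leq\rho\,|\nabla A|^2$;

\vspace{0.1cm}
\item[(iii)] $\displaystyle |Y|\leq\frac{\rho^3\sqrt{2E}}{SC}+\frac{\delta}{2}|\nabla A|$.
\end{itemize}
\end{proposition}

\begin{proof}
Substituting \eqref{eq:v} in the six equations $\partial_iv_j=h_{ij}v_i$, we find
\begin{equation}\label{eq:der}
\left\{
\begin{array}{ll}
\partial_1\rho=-\rho\,Ch_{12}, & \partial_1\theta=h_{13}-Sh_{12},\\[2pt]
\partial_2\rho=-\rho\left(Ch_{21}+Sh_{23}\right),\quad & \partial_2\theta=Ch_{23}-Sh_{21},\\[2pt]
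\partial_3\rho=-\rho\,Sh_{32}, & \partial_3\theta=Ch_{32}-h_{31}.
\end{array}
\right.
\end{equation}

(i) We have $\Div Y=(v_1v_2v_3)^{-1}\sum\partial_iX_i$ and $v_1v_2v_3=SC/\rho^3$. The terms of $\sum\partial_iX_i$ which contain derivatives of the $h_{ij}$ are
$$
\rho\left\{a\left(\partial_1h_{12}+\partial_2h_{21}\right)+b\left(\partial_2h_{23}+\partial_3h_{32}\right)-\left(\partial_1h_{13}+\partial_3h_{31}\right)\right\}.
$$
By \eqref{eq:gauss} and \eqref{eq:v}, this expression equals
$$
-\frac{Q}{\rho}-\rho\left(ah_{31}h_{32}+bh_{12}h_{13}-h_{21}h_{23}\right),
$$
where
$$
Q=aC\,K_{12}+bS\,K_{23}-SC\,K_{13}.
$$
We compute the other terms from \eqref{eq:der} and \eqref{eq:ab}, and group all the products of the $h_{ij}$ according to their first index. This gives
$$
\sum_{i=1}^3\partial_iX_i=-\frac{Q}{\rho}+\rho\left(R_1+R_2+R_3\right),
$$
with
\begin{align*}
R_1&=-Ch_{12}\left(ah_{12}-h_{13}\right)+tS\left(h_{13}-Sh_{12}\right)h_{12}-bh_{12}h_{13}\\
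&=-\left(aC+tS^2\right)h_{12}^2+\left(C+tS-b\right)h_{12}h_{13},\\[4pt]
R_2&=-\left(Ch_{21}+Sh_{23}\right)\left(ah_{21}+bh_{23}\right)\\
&\qquad+t\left(Ch_{23}-Sh_{21}\right)\left(Sh_{21}+Ch_{23}\right)+h_{21}h_{23}\\
&=-\left(aC+tS^2\right)h_{21}^2-\left(bS-tC^2\right)h_{23}^2+\left(1-aS-bC\right)h_{21}h_{23},\\[4pt]
R_3&=-Sh_{32}\left(bh_{32}-h_{31}\right)+tC\left(Ch_{32}-h_{31}\right)h_{32}-ah_{31}h_{32}\\
&=-\left(bS-tC^2\right)h_{32}^2+\left(S-tC-a\right)h_{31}h_{32}.
\end{align*}
The three mixed terms vanish, and \eqref{eq:ab} yields $R_1+R_2+R_3=-DE$. Thus
\begin{equation}\label{eq:identity}
-\Div Y=\frac{\rho^4DE}{SC}+\frac{\rho^2Q}{SC}.
\end{equation}

It remains to estimate $Q$. As $k_1=k_2-\rho S/C$ and $k_3=k_2+\rho C/S$, the Gauss equation gives
$$
K_{12}=c+k_2^2-\frac{S}{C}\,k_2\rho,\qquad K_{23}=c+k_2^2+\frac{C}{S}\,k_2\rho
$$
and
$$
K_{13}=c+k_2^2+\frac{C^2-S^2}{SC}\,k_2\rho-\rho^2.
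$$
Since $aC+bS-SC=D$ and $bC-aS=C^2-S^2+2tSC$, we obtain
$$
Q=D\left(c+k_2^2\right)+2tSC\,k_2\rho+SC\rho^2.
$$
Now $c\geq0$, $D\geq SC$ and $t^2<\pi^2/16<2/3$, so
$$
Q\geq SC\left\{\left(k_2+t\rho\right)^2+\left(1-t^2\right)\rho^2\right\}\geq\frac13SC\rho^2.
$$
Together with \eqref{eq:identity} and $D\geq1/2$, this proves (i).

(ii) From \eqref{eq:codazzi}, \eqref{eq:v} and $|e_i(k_j)|\leq|\nabla A|$, it follows that
\begin{equation}\label{eq:h}
|h_{13}|\leq\frac{|\nabla A|}{\delta^2C},\quad |h_{31}|\leq\frac{|\nabla A|}{\delta^2S},\quad |h_{23}|\leq\frac{|\nabla A|}{\delta^2C^3},\quad |h_{21}|\leq\frac{|\nabla A|}{\delta^2S^3}.
\end{equation}
Using \eqref{eq:der}, $aS+bC=1$ and $\rho^5/(SC)=\rho\,\delta^4S^3C^3$, we can write
$$
Y(\rho)=\rho\,\delta^4S^3C^3\left(J_1+J_2+J_3\right),
$$
where
\begin{align*}
J_1&=C\left(h_{12}h_{13}-ah_{12}^2\right),\\
J_2&=-aCh_{21}^2-h_{21}h_{23}-bSh_{23}^2,\\
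J_3&=S\left(h_{32}h_{31}-bh_{32}^2\right).
\end{align*}
Completing the square, we get $J_1\leq Ch_{13}^2/(4a)\leq Ch_{13}^2$, and then, by \eqref{eq:h},
$$
\delta^4S^3C^3J_1\leq S^3C^2|\nabla A|^2\leq\frac14|\nabla A|^2.
$$
In the same way, $\delta^4S^3C^3J_3\leq|\nabla A|^2/4$. If $\theta\leq\pi/4$, then $aC\geq1/2$, so $J_2\leq h_{23}^2/2$ and
$$
\delta^4S^3C^3J_2\leq\frac{S^3}{2C^3}|\nabla A|^2\leq\frac12|\nabla A|^2.
$$
If $\theta\geq\pi/4$, then $bS\geq1/2$, so $J_2\leq h_{21}^2/2$, and we reach the same bound. The sum of the three estimates is (ii).

(iii) In the orthonormal frame field, $Y$ is given by
$$
\frac{SC}{\rho^3}\,Y=\left\{aCh_{12}e_1+\left(ah_{21}+bh_{23}\right)e_2+bSh_{32}e_3\right\}-\left\{Ch_{13}e_1+Sh_{31}e_3\right\}.
$$
By \eqref{eq:bounds}, the first vector in braces has length at most $\sqrt{2E}$. By \eqref{eq:h}, the second one has length at most $\sqrt2\,|\nabla A|/\delta^2$. As $\rho^3/(SC\delta^2)=\delta S^2C^2\leq\delta/4$, we obtain (iii).
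\end{proof}

\begin{remark}
Two examples illustrate \eqref{eq:identity}. For the cone
$$
\mathcal{C}=\left\{x\in\mathbb{R}^4\setminus\{0\}\ |\ x_1^2+x_2^2=x_3^2+x_4^2\right\},
$$
which is conformal to a flat product $\mathbb{S}^1\times\mathbb{S}^1\times\mathbb{R}$, we have $k_2=0$, $\rho=1/|x|$, $t=0$, $E=1$ and $Y=x/|x|^4$. Both sides of \eqref{eq:identity} are equal to $2/|x|^4$.

For the cylinder over a surface of Gaussian curvature $-1$ in $\mathbb{R}^3$, we have $k_2=0$, $\rho=1$ and $E=0$, and \eqref{eq:identity} becomes the sine-Gordon equation $\partial_1^2\theta-\partial_3^2\theta=\sin\theta\cos\theta$. So our identity extends the one behind the area formula of Hazzidakis and Hilbert's theorem on such surfaces.
\end{remark}

We now integrate up to the boundary of $W$. No regularity of this boundary is known, and $Y$ may be unbounded near it. The one-sided estimate (ii) overcomes both difficulties.

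\begin{theorem}\label{th:inequality}
Let $\varphi:M^3\to N^4(c)$, $c\geq0$, be a conformally flat hypersurface and $W_0$ a connected component of $W$. Then, for any Lipschitz function $\zeta$ with compact support in $M$,
\begin{equation}\label{eq:inequality}
\int_{W_0}\zeta^2\rho^4\leq\int_{W_0}\left(6\,\delta^2|\grad\zeta|^2+3\,\delta\,|\nabla A|\,|\zeta|\,|\grad\zeta|\right).
\end{equation}
\end{theorem}

\begin{proof}
Fix a smooth non-decreasing function $\chi:\mathbb{R}\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\varepsilon>0$, put $\chi_\varepsilon=\chi(\rho/\varepsilon)$. Since $W_0$ is closed in $W$, the set $W_0\cap\{\rho\geq\varepsilon\}$ is closed in $M$. Therefore the Lipschitz vector field $\chi_\varepsilon\zeta^2Y$ has compact support in $W_0$, and the divergence theorem gives
$$
-\int_{W_0}\chi_\varepsilon\zeta^2\Div Y=\int_{W_0}2\chi_\varepsilon\zeta\,Y(\zeta)+\int_{W_0}\frac{\zeta^2}{\varepsilon}\,\chi'\left(\frac\rho\varepsilon\right)Y(\rho).
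$$
As $\chi'\geq0$, Proposition \ref{prop:Y}(ii) shows that the last integral is at most
$$
I_\varepsilon=2\left(\max\chi'\right)\int_{\{\varepsilon\leq\rho\leq2\varepsilon\}}\zeta^2|\nabla A|^2.
$$
The function $\zeta^2|\nabla A|^2$ is integrable on $M$, and each point of $M$ lies outside $\{\varepsilon\leq\rho\leq2\varepsilon\}$ for all small $\varepsilon$. By dominated convergence, $I_\varepsilon\to0$ as $\varepsilon\to0$.

Next, we use Proposition \ref{prop:Y}(iii), the inequality $2\sqrt2\,xy\leq x^2/2+4y^2$ with $x=|\zeta|\rho^2\sqrt{E}$ and $y=\rho|\grad\zeta|$, and the bound $\rho^2/(SC)\leq\delta^2/2$. They give
$$
2\zeta\,Y(\zeta)\leq\frac{\zeta^2\rho^4E}{2SC}+2\,\delta^2|\grad\zeta|^2+\delta\,|\nabla A|\,|\zeta|\,|\grad\zeta|.
$$
The term containing $E$ is absorbed by the one in Proposition \ref{prop:Y}(i), and we are left with
$$
\frac13\int_{W_0}\chi_\varepsilon\zeta^2\rho^4\leq\int_{W_0}\left(2\,\delta^2|\grad\zeta|^2+\delta\,|\nabla A|\,|\zeta|\,|\grad\zeta|\right)+I_\varepsilon.
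$$
We conclude by letting $\varepsilon\to0$.
\end{proof}

The point of \eqref{eq:inequality} is that $\zeta$ does not have to vanish on the boundary of $W_0$. This settles Question 1.

\begin{theorem}\label{th:component}
Let $\varphi:M^3\to N^4(c)$, $c\in\mathbb{R}$, be a conformally flat hypersurface. Then no connected component of $W$ is relatively compact in $M$.
\end{theorem}

\begin{proof}
The space $N^4(c)$ is conformal to an open subset of $\mathbb{S}^4$. Conformal flatness and the set $W$ are preserved by conformal changes of the ambient metric, so we may assume that $c=1$. Suppose that a connected component $W_0$ of $W$ has compact closure, and choose $\zeta$ with compact support and equal to $1$ on a neighborhood of this closure. Then \eqref{eq:inequality} gives $\int_{W_0}\rho^4\leq0$. This is impossible, as $W_0$ is a non-empty open set on which $\rho>0$.
\end{proof}

The answer to Question 2 is now immediate.

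\begin{theorem}\label{th:compact}
A compact hypersurface in $\mathbb{R}^4$, $\mathbb{S}^4$ or $\mathbb{H}^4$ is conformally flat if and only if it has at most two distinct principal curvatures at every point.
\end{theorem}

\begin{proof}
If $M$ is compact and conformally flat, then $W$ is empty by Theorem \ref{th:component}. The converse is Proposition \ref{prop:converse}.
\end{proof}

For $c\geq0$, compactness can be replaced by completeness and a growth condition. We denote by $B(R)$ the geodesic ball of $M$ with radius $R$ and a fixed center.

\begin{theorem}\label{th:complete}
Let $\varphi:M^3\to N^4(c)$, $c\geq0$, be a complete conformally flat hypersurface. Assume that
$$
\liminf_{R\to\infty}\int_{B(R)}\left(\frac{\delta^2}{R^2}+\frac{\delta\,|\nabla A|}{R}\right)=0.
$$
Then $M$ is quasi-umbilical.
\end{theorem}

\begin{proof}
Suppose that $W$ has a connected component $W_0$. We apply \eqref{eq:inequality} to a function $\zeta$ with values in $[0,1]$, equal to $1$ on $B(R/2)$ and to $0$ outside $B(R)$, and such that $|\grad\zeta|\leq2/R$. Letting $R\to\infty$ along a suitable sequence, we get $\int_{W_0}\rho^4=0$, a contradiction.
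\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{th:complete} holds if the volume of $B(R)$ is $O(R^3)$ and if $|A|=O(d^{-1})$ and $|\nabla A|=O(d^{-2})$, where $d$ is the distance to the center. We do not know whether completeness alone suffices for $c\geq0$. It does not for $c<0$, since $\mathcal{C}\cap\{x_4>0\}$ is a complete generic conformally flat hypersurface in the half-space model of $\mathbb{H}^4$.

The cone $\mathcal{C}$ also shows the limits of Theorem \ref{th:compact}. Its closure in $\mathbb{S}^4$ is compact and has only two singular points. Its quotient by a homothety is a smooth compact generic conformally flat hypersurface in the conformally flat manifold $\mathbb{S}^3\times\mathbb{S}^1$.
\end{remark}

\vspace{0.2cm}

In the rest of the paper we deal with Question 3. Once Theorem \ref{th:compact} is available, one can cut $M$ along spherical leaves, an idea which comes from \cite{CDM85,P88}. As Theorem \ref{th:pinkall} is stated for $m\geq4$, we give a full argument. It needs two lemmas.

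\begin{lemma}\label{lem:cap}
Let $\Omega$ be a compact connected $3$-manifold whose boundary is a, possibly empty, union of $2$-spheres. Let $\psi:\Omega\to\mathbb{S}^3$ be an immersion which is injective on each boundary component. Then $\psi$ is a diffeomorphism onto the complement of finitely many open balls with disjoint closures. In particular, $\Omega$ is simply connected.
\end{lemma}

\begin{proof}
Let $L$ be a boundary component. By the Schoenflies theorem, the smoothly embedded sphere $\psi(L)$ bounds a ball on each side. A thin collar of $L$ is mapped to one of the two sides, and we attach to $\Omega$, along $L$, the closed ball lying on the other side. Doing this for every $L$, we extend $\psi$ to a local homeomorphism from a closed connected manifold to $\mathbb{S}^3$. Such a map is a covering, hence a homeomorphism.
\end{proof}

Let $\varphi:M^3\to\mathbb{S}^4\subset\mathbb{R}^5$ be compact and quasi-umbilical, and let $k$, $Z$ and $U$ be as in Theorem \ref{th:leaves}. The focal point
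$$
\Phi=\frac{k\varphi+\eta}{\sqrt{1+k^2}}
$$
changes sign with $\eta$. Thus $\Psi=\Phi\otimes\Phi$ is a well defined Lipschitz map from $M$ to the space of symmetric endomorphisms of $\mathbb{R}^5$. By Theorem \ref{th:leaves}, it is smooth on $U$ and constant along the leaves.

\begin{lemma}\label{lem:umbilic}
For any smooth curve $\gamma:[0,1]\to M$, we have $(\Psi\circ\gamma)'=0$ almost everywhere on $\gamma^{-1}(Z)$.
\end{lemma}

\begin{proof}
It is enough to consider a non-isolated point $s_0$ of $\gamma^{-1}(Z)$ at which $k\circ\gamma$ is differentiable. Put $X=\gamma'(s_0)$ and $\mu=(k\circ\gamma)'(s_0)$. Since $A=kI$ on $Z$, we have $\nabla_XA=\mu I$, and the derivative of $k\varphi+\eta$ along $\gamma$ at $s_0$ is $\mu\varphi$. So we only have to show that $\mu=0$.

Assume that $\mu\neq0$. Then $X\neq0$, and after rescaling we may suppose that $|X|=1$. For an orthonormal basis $\{V,V'\}$ of $X^\perp$, the number $\langle(\nabla_VA)V',V'\rangle$ changes sign when the basis is rotated through the angle $\pi$. Hence we can choose the basis so that this number is zero. By the Codazzi equation, the matrix of $\nabla_VA$ with respect to $\{X,V,V'\}$ then has the form
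$$
\begin{pmatrix}0&\mu&0\\ \mu&\alpha&\beta\\ 0&\beta&0\end{pmatrix}.
$$
Its characteristic polynomial $\lambda\left(\lambda^2-\alpha\lambda-\mu^2-\beta^2\right)$ has three distinct roots. In a parallel frame field along the geodesic with initial velocity $V$, we have
$$
A=k(\gamma(s_0))I+s\nabla_VA+O\left(s^2\right).
$$
Thus $A$ has three distinct eigenvalues for small $s\neq0$, a contradiction.
\end{proof}

We have all that is needed for the classification.

\begin{theorem}\label{th:main}
Let $M^3$ be a compact conformally flat hypersurface in $\mathbb{R}^4$, $\mathbb{S}^4$ or $\mathbb{H}^4$. Then the set of its non-umbilical points is foliated by round $2$-spheres, and $M$ is conformally equivalent to a classical Schottky manifold. In particular, $M$ is diffeomorphic to $\mathbb{S}^3$ or to a connected sum of $\mathbb{S}^2$-bundles over $\mathbb{S}^1$, and its fundamental group is free.
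\end{theorem}

\begin{proof}
We may assume that the ambient space is $\mathbb{S}^4$. By Theorem \ref{th:compact}, $M$ is quasi-umbilical, and the first assertion follows from Theorem \ref{th:leaves}.

Consider distinct leaves $L_1,\ldots,L_r$, $r\geq0$, whose union has connected complement. For each of them there is a loop which crosses it once and misses the others, so they are linearly independent in $H_2(M;\mathbb{Z}_2)$. Hence we can choose such a family with $r$ maximal. Cutting $M$ along it, we obtain a compact connected manifold $M'$ with $2r$ boundary spheres. By maximality, every leaf in the interior of $M'$ separates $M'$ into two components. We regard $\varphi$ and $\Psi$ as maps defined on $M'$.

First, we show that if $p,q\in M'$ and $\Psi(p)\neq\Psi(q)$, then $p$ and $q$ lie in different components of $M'\setminus L$, for some interior leaf $L$. Take a linear function $\ell$ with $\ell(\Psi(p))<\ell(\Psi(q))$ and a smooth curve $\gamma:[0,1]\to M'$ from $p$ to $q$. The function $w=\ell\circ\Psi\circ\gamma$ is Lipschitz. By the area formula and Lemma \ref{lem:umbilic}, almost every $\lambda\in(w(0),w(1))$ has the following properties: $w^{-1}(\lambda)$ is finite, it is contained in $\gamma^{-1}(U)$, and $w'\neq0$ at each of its points. We fix such a $\lambda$, different from the finitely many values of $\ell\circ\Psi$ on $\partial M'$.

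The set $w^{-1}(\lambda)$ has an odd number of elements. They correspond exactly to the intersections of $\gamma$ with the leaves on which $\ell\circ\Psi=\lambda$, and all these intersections are transversal. Therefore one of these leaves is crossed an odd number of times, and it separates $p$ from $q$.

Second, we prove that $M'$ is simply connected. Choose $\varepsilon>0$ such that
$$
\langle\Psi\eta,\eta\rangle=\frac{1}{1+k^2}\geq2\varepsilon
$$
on $M$. The pairs $(p,q)\in M'\times M'$ with $|\Psi(p)-\Psi(q)|\geq\varepsilon$ form a compact set, and being separated by a given leaf is an open condition on $(p,q)$. Thus finitely many interior leaves suffice to separate all such pairs. They divide $M'$ into compact connected pieces, bounded by leaves, on each of which the oscillation of $\Psi$ is at most $\varepsilon$.

Let $\Omega$ be one of the pieces, $p_0\in\Omega$ and $e=\Phi(p_0)$. On $\Omega$ we have
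$$
\langle\eta,e\rangle^2=\langle\Psi(p_0)\eta,\eta\rangle\geq\varepsilon.
$$
For each boundary leaf $L$ of $\Omega$, the round sphere $\varphi(L)$ spans a proper linear subspace $V_L$ of $\mathbb{R}^5$. Moving the unit vector $e$ slightly, we can arrange that it lies in none of the $V_L$ and that $\langle\eta,e\rangle$ still has no zeros on $\Omega$. Then $\varphi(\Omega)$ avoids $\pm e$ and is transversal to the meridians joining these two points, so
$$
\psi=\frac{\varphi-\langle\varphi,e\rangle e}{\left|\varphi-\langle\varphi,e\rangle e\right|}:\Omega\to\mathbb{S}^4\cap e^\perp=\mathbb{S}^3
$$
is an immersion. The orthogonal projection onto $e^\perp$ is injective on $V_L$, and so $\psi$ is injective on $L$. By Lemma \ref{lem:cap}, $\Omega$ is simply connected. Since the pieces are glued along separating spheres, van Kampen's theorem shows that $M'$ is simply connected.

Finally, we apply Theorem \ref{th:kuiper} to $M'$, enlarged by open collars taken from $M$. We obtain a conformal immersion $F:M'\to\mathbb{S}^3$. The boundary components of $M'$ are totally umbilical, and this property is conformally invariant. So $F$ maps each of them onto a round sphere by a covering map, hence injectively. By Lemma \ref{lem:cap}, $F$ is a conformal diffeomorphism onto the complement of $2r$ open round balls with disjoint closures.

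Let $B_n$ and $B'_n$ be the balls which correspond to the two copies of $L_n$. The restrictions of $F$ to the two sides of $L_n$ extend to two conformal immersions in $\mathbb{S}^3$ of a simply connected tubular neighborhood of $L_n$ in $M$. By the uniqueness in Theorem \ref{th:kuiper}, they differ by a M\"obius transformation $T_n$. The side of $L_n$ which the first immersion sends outside $B_n$ is sent by the second one into $B'_n$, so $T_n$ maps $\mathbb{S}^3\setminus\overline{B}_n$ onto $B'_n$. Therefore $M$ is the classical Schottky manifold defined by these balls and by $T_1,\ldots,T_r$.
\end{proof}

\begin{remark}
All the diffeomorphism types in Theorem \ref{th:main} occur, by the usual construction (see \cite{CDM85,K72}). One attaches to a round $3$-sphere in $\mathbb{R}^4$ thin tubes around arcs which are straight and normal to the sphere near their ends, and smooths the junctions with pieces of $SO(3)$-invariant hypersurfaces. The result is quasi-umbilical, hence conformally flat. An arc which leaves the sphere on one side and returns on the other produces a non-orientable handle.
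\end{remark}

\end{document}
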